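\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Coc}{\mathscr{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The spectral cocycle and topological factors]{A short proof of the factor inequality for the top Lyapunov exponent of the spectral cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

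\keywords{Substitutions, spectral cocycle, Lyapunov exponents, topological factors, twisted Birkhoff sums}

\begin{abstract}
Marshall-Maldonado proved that the normalized top Lyapunov exponent of the spectral cocycle cannot increase when a bijective substitution on two letters is replaced by a substitutive topological factor. We give a short proof of this theorem. It consists of one elementary recursive inequality for twisted sums, Birkhoff's theorem for a continuous function, and a passage to powers of the substitution. Neither bijectivity nor the size of the alphabet plays a role, so the result holds for every primitive substitution of constant length. In particular, the normalized exponent is a conjugacy invariant in this class.
\end{abstract}
\maketitle

\section{Introduction}
The spectral cocycle of a substitution was introduced by Bufetov and Solomyak \cite{BS20}, building on the matrix Riesz products of \cite{BS14}. Its Lyapunov exponents govern the local dimension of spectral measures and give criteria for singular spectrum \cite{BS20,BS22,Sol26}. A closely related cocycle is used in diffraction theory \cite{BGM19}.

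The cocycle is built from the substitution and not from its subshift, so its behavior under factor maps is not evident. For example, $0\mapsto 012$, $1\mapsto 02$, $2\mapsto 1$ generates a subshift conjugate to that of the Thue--Morse substitution $0\mapsto 01$, $1\mapsto 10$, although the two cocycles differ in dimension and in base dynamics. Dekking \cite{Dek14} found infinitely many substitutions of non-constant length that generate this system.

Marshall-Maldonado \cite[Theorem 1.2]{MM22} compared the top exponent of a bijective substitution on two letters with those of its factors, and suggested that a similar result should hold for constant length in general. We give a simple proof of his theorem, which also covers the general case. Write $\chi^+_\sigma(\omega)$ for the top exponent of a substitution $\sigma$ at the parameter $\omega$, and $\rho(M_\sigma)$ for the spectral radius of its substitution matrix. If $\zeta$ has constant length, $\chi^+_\zeta$ is the almost sure value of $\chi^+_\zeta(\omega)$.

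\begin{theorem}\label{main}
Let $\zeta$ be a primitive substitution of constant length $q$, and let $\sigma$ be a primitive substitution whose subshift is a topological factor of the subshift of $\zeta$. Then, for Lebesgue almost every $\omega\in[0,1)$,
\[
\frac{\chi^+_\sigma(\omega)}{\log\rho(M_\sigma)}\leq\frac{\chi^+_\zeta}{\log q}.
\]
\end{theorem}

The theorem of \cite{MM22} is the case where $\zeta$ is bijective on two letters and both substitutions are aperiodic. (Primitivity is a standing assumption in that paper.) The first corollary below is \cite[Corollary 1.3]{MM22}, and the second uses the greater generality.

\begin{cor}\label{TM}
If a primitive substitution $\sigma$ generates a topological factor of the Thue--Morse subshift, then $\chi^+_\sigma(\omega)=0$ almost everywhere.
\end{cor}

\begin{cor}\label{conj}
If two primitive substitutions $\zeta,\zeta'$ of constant lengths $q,q'$ generate topologically conjugate subshifts, then $\chi^+_\zeta/\log q=\chi^+_{\zeta'}/\log q'$.
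\end{cor}

The proof in \cite{MM22}, the only earlier one we know, expands the factor map into twisted correlations of a $q$-multiplicative sequence. It estimates them, according to the parity of their order, through an analysis of carries in base $q$ that extends \cite{EP17}. It also uses the Mahler measure formula of \cite{BCM20}, a law of the iterated logarithm for unbounded observables \cite{DGM12}, and the prefix-suffix decomposition. That route gives explicit subexponential error terms, which we do not recover. None of these tools is needed for Theorem \ref{main}.

Our argument does not expand the factor map. When a word is cut in two, a sliding block code notices the cut at boundedly many positions. Hence the twisted sums of the factor obey the recursion given by the cocycle of $\zeta$, up to a bounded error. We absorb this error, together with the incomplete blocks at the ends of a word, by adding $2$ to the norm of each matrix. The loss disappears when $\zeta$ is replaced by $\zeta^m$ and $m\to\infty$.

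Several ingredients are familiar. Cutting words into substituted blocks to estimate ergodic sums is classical \cite{DT89}. It is used for twisted sums in \cite{BS14,BS20,RS23}, and \cite{BS20} also relates cylindrical functions of higher level to the cocycle. Averaging the logarithm of the norm for a high power of the substitution is a standard way of bounding the exponent \cite{BGM19,BS22}. The starting point, that the entries of the cocycle of $\sigma$ are twisted sums over $X_\zeta$, is the same as in \cite{MM22}. What we add is Proposition \ref{key} and its use along powers of $\zeta$.

Section 2 fixes notation. Section 3 contains the nonnegativity of the exponent and the bound for twisted sums. Theorem \ref{main} and its corollaries are proved in Section 4.

\section{Background}
\subsection{Substitutions}\label{subs}
Alphabets are finite and have at least two letters. A \textit{substitution} $\zeta$ on $\A$ assigns a non-empty word to each letter, and acts on words by concatenation. We write a word as $w=w_0\dots w_{\abs{w}-1}$. The entry $M_\zeta(a,b)$ of the \textit{substitution matrix} counts the occurrences of $a$ in $\zeta(b)$. The substitution is \textit{primitive} if some power of $M_\zeta$ has positive entries, and then $\rho(M_\zeta)>1$. It has \textit{constant length} $q\geq2$ if $\abs{\zeta(a)}=q$ for all $a$, and then $\rho(M_\zeta)=q$.

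The subshift $X_\zeta\subset\A^\Z$ consists of the sequences each of whose finite subwords occurs in some $\zeta^n(a)$. Let $\Lang(X_\zeta)$ be the set of words, including the empty one, that occur in points of $X_\zeta$. We use two standard facts about a primitive $\zeta$ (see \cite[Chapter 5]{Que10}). Every $\zeta^n(a)$ belongs to $\Lang(X_\zeta)$, and every word of $\Lang(X_\zeta)$ occurs in $\zeta^n(a)$ for all $a$ and all large $n$. In particular, $X_{\zeta^m}=X_\zeta$ for $m\geq1$.

\subsection{Topological factors}
A subshift $Y\subset\B^\Z$ is a \textit{topological factor} of $X\subset\A^\Z$ if there is a continuous surjection $\pi:X\to Y$ commuting with the shift. The two are \textit{conjugate} if $\pi$ can be chosen bijective. By the Curtis--Hedlund--Lyndon theorem \cite[Theorem 6.2.9]{LM95}, $\pi$ is a sliding block code. Thus, after composing $\pi$ with a power of the shift, there are $r\geq0$ and $\widehat\pi:\A^{r+1}\to\B$ such that
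\begin{equation}\label{code}
\pi(x)_k=\widehat\pi(x_k\dots x_{k+r})\qquad(x\in X,\ k\in\Z).
\end{equation}

\subsection{Spectral cocycle and top Lyapunov exponents}
Put $e(x)=e^{2\pi ix}$. The norm of a matrix is always its maximal absolute row sum; the exponents do not depend on this choice.

\begin{definition}[\cite{BS20}]
For $\xi\in(\R/\Z)^{\A}$ and $\zeta(a)=c_0\dots c_{l-1}$, the \textit{spectral cocycle} is given by
\begin{align*}
\Coc_\zeta(\xi,1)(a,b)&=\sum_{j\,:\,c_j=b}e(\xi_{c_0}+\dots+\xi_{c_{j-1}}),\\
\Coc_\zeta(\xi,n+1)&=\Coc_\zeta\bigl((M_\zeta^T)^n\xi,1\bigr)\,\Coc_\zeta(\xi,n).
\end{align*}
For $\omega\in\R$ we abbreviate $\Coc_\zeta(\omega\vec1,n)$ to $\Coc_\zeta(\omega,n)$. The \textit{top Lyapunov exponent} is
\[
\chi^+_\zeta(\omega)=\limsup_{n\to\infty}\frac1n\log\norm{\Coc_\zeta(\omega,n)}.
\]
\end{definition}

The $c$-th coordinate of $(M^T_\zeta)^n\vec1$ is $\abs{\zeta^n(c)}$, and $\zeta^{n+1}(a)=\zeta^n(c_0)\cdots\zeta^n(c_{l-1})$. Induction on $n$ therefore gives
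\begin{equation}\label{entries}
\Coc_\zeta(\omega,n)(a,b)=\sum_{k\,:\,\zeta^n(a)_k=b}e(k\omega).
\end{equation}
In particular, $\Coc_{\zeta^m}(\omega,1)=\Coc_\zeta(\omega,m)$.

If $\zeta$ has constant length $q$, then $\Coc_\zeta(\omega,n+1)=\Coc_\zeta(q\omega,n)\Coc_\zeta(\omega,1)$, so $\chi^+_\zeta(\omega)\leq\chi^+_\zeta(q\omega)$. Since $\omega\mapsto q\omega \pmod 1$ is ergodic for Lebesgue measure, $\chi^+_\zeta(\omega)$ is almost everywhere equal to a constant $\chi^+_\zeta$.

\subsection{Twisted sums along words}
Let $r\geq0$, and let $f:\A^{r+1}\to\C$ satisfy $\abs{f}\leq1$. The \textit{twisted sum} of $f$ along a word $w$ is
\[
S^f(\omega,w)=\sum_{0\leq k<\abs{w}-r}f(w_k\dots w_{k+r})\,e(k\omega).
\]
It runs over the windows of length $r+1$ contained in $w$, and is zero if there are none. If $w=v_1\cdots v_s$, with empty pieces allowed, then
\begin{equation}\label{cut}
\Bigl\lvert S^f(\omega,w)-\sum_{i=1}^s e\bigl(\abs{v_1\cdots v_{i-1}}\,\omega\bigr)\,S^f(\omega,v_i)\Bigr\rvert\leq(s-1)r.
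\end{equation}
Indeed, the difference consists of the terms whose window crosses a cut, and each of the $s-1$ cuts is crossed by at most $r$ windows.

\section{Results}
\subsection{Nonnegativity of the exponent}
The following fact is \cite[Proposition 3.1]{MM22}. We include a proof, which uses the same row sum.

\begin{lemma}\label{nonneg}
Every substitution $\zeta$ satisfies $\chi^+_\zeta(\omega)\geq0$ almost everywhere.
\end{lemma}
\begin{proof}
Fix a letter $a$ and put $N=\abs{\zeta^n(a)}$. Summing \eqref{entries} over $b$ gives
\[
\norm{\Coc_\zeta(\omega,n)}\geq\Bigl\lvert\sum_{k=0}^{N-1}e(k\omega)\Bigr\rvert\geq\abs{\sin(\pi N\omega)}.
\]
The right side is less than $n^{-2}$ on a subset of $[0,1)$ of measure at most $n^{-2}$. By the Borel--Cantelli lemma, almost every $\omega$ satisfies $\norm{\Coc_\zeta(\omega,n)}\geq n^{-2}$ for all large $n$.
\end{proof}

\subsection{Upper bounds for twisted sums}
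The next estimate holds for every $\omega$.

\begin{prop}\label{key}
Let $\zeta$ be primitive of constant length $q$, and let $f:\A^{r+1}\to\C$ satisfy $\abs f\leq1$. There is a constant $K=K(q,r)$ such that, for all $n\geq0$ and all $w\in\Lang(X_\zeta)$ with $\abs w\leq q^n$,
\[
\abs{S^f(\omega,w)}\leq K\prod_{j=0}^{n-1}\bigl(2+\norm{\Coc_\zeta(q^j\omega,1)}\bigr).
\]
\end{prop}
\begin{proof}
Write $S(w)=S^f(\omega,w)$ and $\lambda_n=\norm{\Coc_\zeta(q^n\omega,1)}$, and set
\[
V_n=\max_{a\in\A}\abs{S(\zeta^n(a))},\qquad
W_n=\max\bigl\{\abs{S(w)}:w\in\Lang(X_\zeta),\ \abs w\leq q^n\bigr\}.
\]

Let $\zeta(a)=c_0\dots c_{q-1}$, and cut $\zeta^{n+1}(a)$ into the $q$ blocks $\zeta^n(c_j)$, each of length $q^n$. By \eqref{cut}, $S(\zeta^{n+1}(a))$ is within $(q-1)r$ of
\[
\sum_{j=0}^{q-1}e(jq^n\omega)\,S(\zeta^n(c_j))=\sum_{c\in\A}\Coc_\zeta(q^n\omega,1)(a,c)\,S(\zeta^n(c)).
\]
Hence
\begin{equation}\label{V}
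V_{n+1}\leq\lambda_nV_n+(q-1)r.
\end{equation}

Now let $w\in\Lang(X_\zeta)$ have length at most $q^{n+1}$. It occurs in some $\zeta^k(a)$ with $k\geq n$, which is a concatenation of blocks $\zeta^n(c)$. So $w$ consists of at most $q$ complete blocks, with a possibly empty word of length at most $q^n$ at each end. Applying \eqref{cut} to these at most $q+2$ pieces gives
\begin{equation}\label{W}
W_{n+1}\leq2W_n+qV_n+(q+1)r.
\end{equation}

Put $R=(q^2+1)r$ and $U_n=W_n+qV_n+R$. Adding \eqref{W} to $q$ times \eqref{V}, and using $(q+1)r+q(q-1)r=R$, we get
\[
U_{n+1}\leq2W_n+(1+\lambda_n)\,qV_n+2R\leq(2+\lambda_n)\,U_n.
\]
Since $W_n\leq U_n$ and $U_0\leq1+q+R$, the claim follows with $K=1+q+R$.
\end{proof}

\section{Top Lyapunov exponents of factors}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\A$ and $\B$ be the alphabets of $\zeta$ and $\sigma$, and let $\pi:X_\zeta\to X_\sigma$ be a factor map of the form \eqref{code}. For $b\in\B$, let $f_b:\A^{r+1}\to\{0,1\}$ be the indicator function of $\widehat\pi^{-1}(b)$.

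For $a\in\B$, the word $\sigma^n(a)$ occurs in $X_\sigma$. As $\pi$ is onto, it is the image under the sliding block code of a word $w\in\Lang(X_\zeta)$ of length $\abs{\sigma^n(a)}+r$. By \eqref{entries},
\[
\Coc_\sigma(\omega,n)(a,b)=S^{f_b}(\omega,w).
\]
Let $k_n$ be the least integer with $q^{k_n}\geq\max_a\abs{\sigma^n(a)}+r$. Proposition \ref{key} gives
\begin{equation}\label{transfer}
\log\norm{\Coc_\sigma(\omega,n)}\leq\log(K\,\#\B)+\sum_{j=0}^{k_n-1}\log\bigl(2+\norm{\Coc_\zeta(q^j\omega,1)}\bigr).
\end{equation}
Since $\max_a\abs{\sigma^n(a)}=\norm{(M_\sigma^T)^n}$, the spectral radius formula shows that
\[
\frac{k_n}{n}\longrightarrow\frac{\log\rho(M_\sigma)}{\log q}>0.
\]
Divide \eqref{transfer} by $n$, and apply Birkhoff's theorem to the map $t\mapsto qt\pmod1$ and the continuous function $\log(2+\norm{\Coc_\zeta(t,1)})$. For almost every $\omega$ this yields
\begin{equation}\label{crude}
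\frac{\chi^+_\sigma(\omega)}{\log\rho(M_\sigma)}\leq\frac1{\log q}\int_0^1\log\bigl(2+\norm{\Coc_\zeta(t,1)}\bigr)\,dt.
\end{equation}

The substitution $\zeta^m$ is primitive, has constant length $q^m$, and has the same subshift as $\zeta$. So \eqref{crude} holds with $\zeta^m$ in place of $\zeta$. Discarding a countable union of null sets, we find that for almost every $\omega$ and all $m\geq1$,
\[
\frac{\chi^+_\sigma(\omega)}{\log\rho(M_\sigma)}\leq\frac1{\log q}\int_0^1g_m(t)\,dt,
\qquad g_m(t)=\frac1m\log\bigl(2+\norm{\Coc_\zeta(t,m)}\bigr).
\]
We have $0\leq g_m\leq\log(2+q)$, because $\norm{\Coc_\zeta(t,m)}\leq q^m$. Moreover, $\log(2+x)$ differs from $\max(0,\log x)$ by at most $\log3$ for $x\geq0$. Hence, by Lemma \ref{nonneg},
\[
\limsup_{m\to\infty}g_m(t)=\max\bigl(0,\chi^+_\zeta(t)\bigr)=\chi^+_\zeta\quad\text{for almost every }t.
\]
Fatou's lemma, applied to $\log(2+q)-g_m$, gives $\limsup_m\int_0^1g_m(t)\,dt\leq\chi^+_\zeta$. This proves the theorem.
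\end{proof}

\begin{proof}[Proof of Corollary \ref{TM}]
For the Thue--Morse substitution $\zeta$, the matrices $\Coc_\zeta(\omega,1)$ have the common eigenvectors $(1,\pm1)^T$, with eigenvalues $1\pm e(\omega)$. Since $\int_0^1\log\abs{1\pm e(t)}\,dt=0$, Birkhoff's theorem gives the known value $\chi^+_\zeta=0$ (see \cite{BCM20}). Now combine Theorem \ref{main} with Lemma \ref{nonneg} for $\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
Each subshift is a factor of the other, so Theorem \ref{main} applies in both directions.
\end{proof}

\begin{remark}
Birkhoff's theorem was applied only to continuous functions in the proof of Theorem \ref{main}. The inequality therefore holds at every $\omega$ such that $(q^{mj}\omega)_{j\geq0}$ is uniformly distributed modulo $1$ for each $m\geq1$. This set of full measure depends only on $q$.
\end{remark}

\end{document}
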